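\documentclass[envcountsect,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FB}{\mathsf{FB}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Mgen}{\mathbb{M}_{\mathrm{gen}}}
\newcommand{\Mpair}{\mathbb{M}_{\mathrm{pair}}}

\begin{document}
\title{Constant-Factor Gains from Trade in Two-Sided Combinatorial Markets with Ex-Post Individual Rationality and Budget Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A two-sided market should not make a participant worse off, and it should not need outside money. Colini-Baldeschi et al.\ showed that these requirements are compatible with a constant fraction of the optimal welfare in several classes of combinatorial markets. For the harder objective of \emph{gains from trade}, Bergemann et al.\ recently obtained half of the first best in general multi-dimensional markets. Their mechanism is individually rational only in expectation, so a truthful agent may lose money.

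We prove that a constant fraction of the first-best gains from trade can be obtained with both requirements holding \emph{in every outcome}. Our mechanism is Bayesian incentive compatible, and each trade that it executes satisfies
\[
\text{seller's cost}\ \le\ \text{amount received}\ \le\ \text{amount paid}\ \le\ \text{buyer's value}.
\]
It applies to any number of multi-item buyers and sellers whose values are additive over trades, under any downward-closed feasibility constraint. Types are independent across agents and have finite support, and each agent's values may be arbitrarily correlated. The mechanism can also be made strongly budget balanced.

We then ask when the money can pass directly from buyer to seller, with no spread. For unit-demand buyers with additive sellers, and for matroid-constrained buyers with unit-supply sellers, we give such a mechanism with approximation factor $16$. Under a market-wide constraint we show that this requirement costs a factor $\Omega(\log n)$.
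\end{abstract}

\section{Introduction}
In a two-sided market the items belong to sellers who have private values for them, and a mechanism has to finance every sale from the payments of the buyers. Myerson and Satterthwaite \cite{ms83} proved that this rules out full efficiency: even for one item, no mechanism is efficient, Bayesian incentive compatible (BIC), individually rational (IR) and budget balanced. The natural response is to ask how much efficiency survives.

Colini-Baldeschi et al.~\cite{source} took this question to combinatorial markets and obtained $6$-approximations to the optimal social welfare. They insisted on strict forms of the constraints. Wherever possible their mechanisms are \emph{ex-post IR}, which means that no truthful agent ever loses. They also introduced \emph{direct trade strong budget balance (DSBB)}, under which money moves only from the buyer of an item to its seller. Welfare, however, counts the value of the items that stay where they are. A mechanism can approximate it well and execute no trade at all.

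The value that a market creates is measured by its \emph{gains from trade (GFT)}. The benchmark is the \emph{first best}, the expected gains of an efficient allocation. Approximating it took much longer. The first constant for a single item is due to Deng et al.~\cite{dmsw22}. Very recently Bergemann et al.~\cite{bcwwx26} obtained one half of the first best in a general model of multi-dimensional markets.

That result gives up the strict constraints. It finds an allocation rule whose budget is balanced on average, and then spreads the realized deficits over the agents. The resulting mechanism is only \emph{interim IR}: an agent gains in expectation, but she may pay more than her purchase is worth, or pay without trading. The conversion does not preserve ex-post IR \cite{bn09,lqw26}, so it leaves open whether some party always has to bear a risk of loss. We show that nobody does. Ex-post IR and ex-post budget balance together cost only a constant factor, in every market of the model of \cite{bcwwx26}.

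\subsection{The Model}
There is a finite set of possible \emph{trades}, each between one buyer and one seller. A public downward-closed family says which sets of trades can be executed together. A buyer's private type gives her value for each of her trades, and a seller's type gives her cost for each of hers. Values and costs add up over the executed trades. Types are drawn independently from public distributions with finite support. Nothing is assumed about the joint distribution of the coordinates of one type.

This model covers additive multi-item sellers facing unit-demand or, more generally, constrained-additive buyers. It covers one additive seller facing buyers with arbitrary valuations. It also allows constraints that involve the whole market. As in \cite{source}, our main concern is which guarantees are attainable, and computation is secondary.

\subsection{Overview of the Results}
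We say that a mechanism satisfies \emph{direct trade weak budget balance (DWBB)} if money is attached only to executed trades, and on each of them the buyer pays at least what the seller receives \cite{bk21}. We prove the following.
\begin{itemize}
\item Every market has a BIC, ex-post IR and DWBB mechanism that obtains a constant fraction of the first best (Theorem~\ref{thm:main}). Consequently every market also has such a mechanism with strong budget balance in place of DWBB (Corollary~\ref{cor:sbb}).
\item For unit-demand buyers and additive sellers, and for matroid-constrained buyers and unit-supply sellers, there is a BIC, ex-post IR and DSBB mechanism that obtains $1/16$ of the first best (Theorem~\ref{thm:dsbb}). In the first case it runs in polynomial time.
\item In a double auction with $n$ agents on each side and room for one trade, every BIC, ex-post IR and DSBB mechanism loses a factor $\Omega(\log n)$ (Theorem~\ref{thm:lower}). So DWBB cannot be replaced by DSBB in our main theorem.
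\end{itemize}
To our knowledge, the first two results are the first constant guarantees that satisfy both ex-post constraints when multi-dimensional agents have arbitrarily correlated values. The constant in Theorem~\ref{thm:main} is $2^{-29}$. Its point is that it does not depend on the agents, the items, the constraint or the distributions. Bayesian incentives cannot be dispensed with, since dominant strategies and strong budget balance allow no constant even for one item \cite{bd21}.

Following \cite{bcwwx26}, we show that every dual solution of the optimal mechanism's linear program has a large value. In their dual the price of a trade cancels, which leaves a linear problem about virtual values. Under ex-post constraints the price does not cancel, and it must lie between the realized cost and value. We deal with this by following each agent's dual solution at many time scales, by analyzing light and heavy tails separately, and by applying a maximal inequality of ergodic theory.

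\subsection{Related Work}
Constant approximations to the welfare of two-sided markets were given in \cite{bd14,cklt16,source}. They were improved by Braun and Kesselheim \cite{bk21}, and extended to single-sample access by D\"utting et al.~\cite{dfllr21}. None of these bounds concerns the gains from trade.

For the gains from trade of one item, the guarantee of \cite{dmsw22} was improved by Fei \cite{fei22}. Their random-offerer mechanism is ex-post IR and DSBB. Gresik \cite{gresik91} had earlier studied ex-post IR implementations of optimal bilateral trade. Liu et al.~\cite{lqrw26} proved that the best guarantee under interim IR is exactly $1/2$. For matching markets with single-dimensional agents, constant factors were obtained in \cite{brtw26,bwz26}, and the tight factor under interim IR in \cite{blwz26,lqw26}. The mechanism of \cite{bwz26} is ex-post IR and balances its budget in expectation.

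Cai et al.~\cite{cgmz21} gave the first multi-dimensional guarantees. They are polylogarithmic, for one constrained-additive buyer with independent item values. Constant factors under independence across items were later obtained for one unit-demand buyer \cite{blwz26}, and for one additive seller with XOS buyers \cite{rtz26}. The work closest to ours is \cite{bcwwx26}, which removes this independence and has the optimal constant, but requires only interim IR.

Several of our tools come from earlier work. The Lagrangian framework is that of \cite{cdw16,bcwz17}. From \cite{bcwwx26} we take the reading of a dual solution as a Markov process on types, and the idea of coupling the true profile with an auxiliary one. Lemma~\ref{lem:max} is a version of Hopf's maximal ergodic theorem \cite{hopf54}, and maximal functions based on medians go back to John and Str\"omberg \cite{stromberg79}. The comparison of medians in Proposition~\ref{prop:two} is in the spirit of McAfee \cite{mcafee08}. Section~\ref{sec:pair} uses an ex-ante relaxation \cite{alaei14} and contention resolution \cite{cvz14}. Our lower bound adapts the money-burning example of Hartline and Roughgarden \cite{hr08}.

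\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

\smallbreak
\noindent\textbf{Markets.}
A market has $n$ buyers and $m$ sellers. We use $i$ for a buyer, $j$ for a seller, and $a$ for an agent of either kind. Agent $a$ has a finite type set $T_a$. Her type $t_a$ is drawn from a distribution $f_a$ with full support, independently of the other types, and $\bm t$ denotes the profile.

There is a finite set $E$ of trades and a nonempty downward-closed family $\cF\subseteq 2^E$. Each trade $e$ has a buyer $i(e)$ and a seller $j(e)$, which we call $i$ and $j$ when $e$ is clear. It has a value $v_e:T_i\to\mathbb R_{\ge0}$ and a cost $c_e:T_j\to\mathbb R_{\ge0}$. We write $E_a$ for the trades of agent $a$. The first best is
\[
\FB=\E_{\bm t}\Big[\max_{X\in\cF}\sum_{e\in X}\big(v_e(t_i)-c_e(t_j)\big)\Big].
\]

\smallbreak
\noindent\textbf{Mechanism Design Goals.}
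A mechanism maps a profile of reported types to a random set $X\in\cF$ and to payments. A buyer's utility is her total value for her trades in $X$ minus her payment. A seller's utility is the amount she receives minus her total cost. We consider the following properties.
\begin{itemize}
\item \emph{BIC:} If the others are truthful, then for every type of an agent, the truthful report maximizes her expected utility.
\item \emph{Ex-post IR:} A truthful agent has nonnegative utility, for all reports of the others and all outcomes of the mechanism's coins.
\item \emph{Strong budget balance (SBB):} In every outcome, the total paid equals the total received.
\item \emph{DWBB:} For each $e\in X$ the buyer pays some $p^B_e$ and the seller receives some $p^S_e\le p^B_e$. There are no other payments.
\item \emph{DSBB:} The mechanism is DWBB, and $p^S_e=p^B_e$ for every $e\in X$.
\end{itemize}
The GFT of a mechanism is $\E[\sum_{e\in X}(v_e(t_i)-c_e(t_j))]$ under truthful reports. The mechanism is \emph{$\alpha$-approximate} if its GFT is at least $\FB/\alpha$.

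\smallbreak
\noindent\textbf{Classes of Valuation Functions.}
Markets with items, as in \cite{source}, fit this model as follows.
\begin{itemize}
\item A buyer is \emph{constrained-additive} if her value for a bundle is the largest sum of her item values over a subset that lies in a public downward-closed family. She is \emph{matroid-constrained} if this family is a matroid, and \emph{unit-demand} if it consists of the sets of size at most one. With such buyers and additive sellers, a trade is a pair of a buyer and an item. A set of trades is feasible if each item is sold at most once and each buyer's items lie in her family. A seller with one item is \emph{unit-supply}.
\item With one additive seller and buyers with arbitrary valuations, a trade is a pair of a buyer and a bundle. A feasible set gives each buyer at most one bundle, and the bundles are disjoint.
\end{itemize}
In both cases the optimal welfare is $\FB$ plus the sellers' expected value for their endowments. Hence an $\alpha$-approximate mechanism also $\alpha$-approximates the welfare. All proofs are in the appendix.

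\section{A Mechanism for Two-Sided Markets with Arbitrary Feasibility Constraints}\label{sec:gen}
Our first mechanism is the optimal one among those that keep both prices of every trade between its cost and its value. It is the solution of a linear program. For a profile $\bm t$, let $x_e(\bm t)$ be the probability that trade $e$ is executed. Let $\pi^B_e(\bm t)$ and $\pi^S_e(\bm t)$ be the expected amounts paid and received for it. The program is
\begin{equation}\label{P1}\tag{P1}
\begin{aligned}
\text{maximize}\quad&\E_{\bm t}\sum_{e\in E}\big(v_e(t_i)-c_e(t_j)\big)\,x_e(\bm t)\\
\text{subject to}\quad&\bm x(\bm t)\in\operatorname{conv}\{\one_X:X\in\cF\}&&\text{for all }\bm t,\\
&c_e(t_j)\,x_e(\bm t)\le\pi^S_e(\bm t)\le\pi^B_e(\bm t)\le v_e(t_i)\,x_e(\bm t)&&\text{for all }\bm t,e,\\
&\text{the BIC constraints, which are linear in }(x,\pi^B,\pi^S).
\end{aligned}
\end{equation}

\smallbreak
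\noindent\textbf{Mechanism.} We call the following mechanism $\Mgen$.

\smallskip\noindent\fbox{\begin{minipage}{0.97\linewidth}\small
\begin{enumerate}
\item Compute an optimal solution of \eqref{P1}, and collect the reports $\bm t$.
\item Draw a set $X\in\cF$ that contains each trade $e$ with probability $x_e(\bm t)$.
\item Execute each $e\in X$ at the prices $p^B_e=\pi^B_e(\bm t)/x_e(\bm t)$ and $p^S_e=\pi^S_e(\bm t)/x_e(\bm t)$.
\end{enumerate}
\end{minipage}}

\begin{theorem}\label{thm:main}
In every market, $\Mgen$ is BIC, ex-post IR, DWBB and $2^{29}$-approximate.
\end{theorem}

Only the approximation guarantee needs an argument, and we outline it here. Multipliers for the BIC constraints give each agent a matrix $A_a$, indexed by her types. In the Lagrangian, a trade at a price $p$ between cost and value earns the \emph{score} $A_i(v_e-p)+A_j(p-c_e)$. The matrix $-A_a$ generates a Markov process that moves from a type to the types that could imitate it, and that eventually dies.

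We draw an auxiliary profile from the prior and take its efficient allocation. We then run each agent's process from her auxiliary type, and show that every efficient trade collects a constant fraction of its gain as score. An agent takes part in many trades at once, so the way we run her process must not depend on the trade.

The analysis of a trade has two cases. If both processes stay near the original value and cost, one fixed price suffices. Otherwise one side, say the buyer, moves to rare types with very high values. To collect their score we need the seller to be present with constant probability, so we stop her process at the time scale on which it dies. This scale depends on her type and can be arbitrarily short. The maximal inequality shows that such adaptive stopping does not overuse any type.

\section{A DSBB Mechanism for Unit-Demand Buyers or Unit-Supply Sellers}\label{sec:pair}
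We now remove the spread between the two prices. We assume that the buyers are unit-demand and the sellers additive, or that the buyers are matroid-constrained and the sellers unit-supply. In both cases a buyer and a seller conclude at most one trade with each other. Moreover, each agent $a$ has a matroid on $E_a$, with rank function $\rk_a$, and a set of trades is feasible exactly when it is independent for every agent. A seller's matroid says that each of her items is sold at most once.

Let $E_{ij}=E_i\cap E_j$. We use variables $x_e(t_i,t_j)\ge0$ and $\pi_e(t_i,t_j)$ that depend only on the two agents of the trade. Here $\pi_e$ is both the amount paid and the amount received. We write $\bar x_{a,e}(t)=\E[x_e\mid t_a=t]$. The program is
\begin{equation}\label{P2}\tag{P2}
\begin{aligned}
\text{maximize}\quad&\sum_{e\in E}\E\big[(v_e(t_i)-c_e(t_j))\,x_e(t_i,t_j)\big]\\
\text{subject to}\quad&\textstyle\sum_{e\in E_{ij}}x_e(t_i,t_j)\le1&&\text{for all }i,j,t_i,t_j,\\
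&\textstyle\sum_{e\in Z}\bar x_{a,e}(t)\le\rk_a(Z)&&\text{for all }a,\ t\in T_a,\ Z\subseteq E_a,\\
&c_e(t_j)\,x_e(t_i,t_j)\le\pi_e(t_i,t_j)\le v_e(t_i)\,x_e(t_i,t_j)&&\text{for all }e,t_i,t_j,\\
&\text{the BIC constraints.}
\end{aligned}
\end{equation}

\smallbreak
\noindent\textbf{Mechanism.}
For matroid-constrained buyers we use the following result of \cite{cvz14}. Suppose that the elements of a matroid are present independently, with probabilities that form a point of the matroid polytope. Then there is a randomized rule that selects an independent set of present elements, and that selects each element with probability at least $1-1/\mathrm e$ given that it is present. We call the following mechanism $\Mpair$.

\smallskip\noindent\fbox{\begin{minipage}{0.97\linewidth}\small
\begin{enumerate}
\item Compute an optimal solution of \eqref{P2}, and collect the reports $\bm t$.
\item For each pair $(i,j)$ independently, \emph{propose} at most one trade, where $e\in E_{ij}$ is proposed with probability $x_e(t_i,t_j)$.
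\item For each item, mark one of the proposals for it, chosen uniformly.
\item For each unit-demand buyer, mark one of her proposals, chosen uniformly. For each other buyer $i$, mark the proposals selected by the rule of \cite{cvz14} for the point $\bar{\bm x}_i(t_i)$.
\item Let $g_e(t_i,t_j)$ be the probability that $e$ is marked twice, given $t_i$ and $t_j$ and given that $e$ is proposed, when the other types are drawn from their priors.
\item Execute each twice-marked trade $e$ with probability $1/(4g_e(t_i,t_j))$, at the price $\pi_e(t_i,t_j)/x_e(t_i,t_j)$.
\end{enumerate}
\end{minipage}}

\begin{theorem}\label{thm:dsbb}
For unit-demand buyers and additive sellers, and for matroid-constrained buyers and unit-supply sellers, $\Mpair$ is BIC, ex-post IR, DSBB and $16$-approximate. In the first case it runs in time polynomial in the size of the explicitly listed distributions.
\end{theorem}

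The spread can be avoided here because every constraint belongs to an agent. In the dual, the price of a constraint is absorbed into that agent's values, and the market falls apart into two-agent problems.

\section{Strong Budget Balance with and without Direct Trade}
Colini-Baldeschi et al.~\cite{source} observed that leftover money can be given to a randomly excluded agent. This device preserves ex-post IR, and with it we obtain the theorem of \cite{bcwwx26} with ex-post IR in place of interim IR, though with a worse constant.

\begin{corollary}\label{cor:sbb}
Every market has a BIC, ex-post IR and SBB mechanism that is $2^{31}$-approximate.
\end{corollary}

DSBB was introduced in order to exclude this device. Our last result shows that excluding it can cost an unbounded factor. When a market-wide constraint makes trading opportunities scarce, the mechanism has to select the best agents through high prices for buyers and low prices for sellers. Under DSBB the resulting rent has nowhere to go.

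\begin{theorem}\label{thm:lower}
For every $n=2^L$ with $L\ge1$ there is a market with $n$ unit-demand buyers and $n$ unit-supply sellers of identical items, in which at most one trade is feasible, such that every BIC, ex-post IR and DSBB mechanism has GFT at most $(12/L)\cdot\FB$.
\end{theorem}

\section{Discussion}
The best fraction of the first best that can be guaranteed under BIC, ex-post IR and DWBB lies between $2^{-29}$ and $1/2$, where the upper bound is from \cite{lqrw26}. We have not tried to optimize the lower bound. It would be interesting to know whether the ex-post constraints cost anything at all in the worst case.

Theorems~\ref{thm:dsbb} and~\ref{thm:lower} leave open whether DSBB is attainable for constrained-additive buyers who buy several items from the same seller, in the absence of market-wide constraints. Our results also do not cover XOS buyers who combine items from several sellers, because their values are not additive over trades. Finally, \eqref{P1} has size exponential in the number of agents, so Theorem~\ref{thm:main} is a statement about existence.

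\appendix

\section{Incentive Multipliers and a Maximal Inequality}\label{app:tools}
Measures on a type set, including the prior, are row vectors, and functions are column vectors. We write $\mu[\varphi]=\sum_t\mu(t)\varphi(t)$. A number stands for a constant function, and inequalities between vectors or matrices are entrywise.

\smallbreak
\noindent\textbf{The Lagrangian.}
Fix an agent with prior $f$. Let $u(t'\to t)$ be her expected utility when her type is $t'$ and she reports $t$. Attach a multiplier $\lambda(t',t)\ge0$ to the constraint $u(t'\to t')\ge u(t'\to t)$, for $t'\ne t$. Define a matrix $D$ by
\[
D(t,t')=-\frac{\lambda(t',t)}{f(t)}\quad(t'\ne t),\qquad D(t,t)=\sum_{t''\ne t}\frac{\lambda(t,t'')}{f(t)}.
\]
Then $fD=0$. Grouping terms by the report gives
\[
\sum_{t'\ne t}\lambda(t',t)\big(u(t'\to t')-u(t'\to t)\big)=\sum_tf(t)\,\big(D\,u(\cdot\to t)\big)(t).
\]
Adding these sums to the GFT, one for each agent, we obtain the Lagrangian
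\begin{equation}\label{eq:lag}
\E\sum_{e\in X}\Big(v_e(t_i)-c_e(t_j)+\big(D_i(v_e-p^B_e)\big)(t_i)+\big(D_j(p^S_e-c_e)\big)(t_j)\Big).
\end{equation}
Here the realized prices are constants when the matrices are applied.

\smallbreak
\noindent\textbf{Admissible matrices.}
We call a matrix $A$ on $T$ \emph{admissible} if its off-diagonal entries are nonpositive and $fA\ge f$. For $J\subseteq T$, let $A_J$ be the principal submatrix on $J$, which is again admissible. For $\theta\ge0$, the matrix $\theta I+A_J$ is strictly diagonally dominant by columns once its rows are scaled by $f$. It is therefore a nonsingular M-matrix, and its inverse is nonnegative. In particular $fA^{-1}\le f$. We use two consequences of the sign pattern.
\begin{itemize}
\item If $\varphi\ge0$ and $\varphi(t)=0$, then $(A\varphi)(t)\le0$.
\item If $h\ge0$, then $A_Jh_J\ge(Ah)_J$. Taking for $h$ a column of $A^{-1}$ shows that $A_J^{-1}\le(A^{-1})_J$.
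\end{itemize}
A \emph{window at $s$} is a positive multiple of row $s$ of $(\theta I+A_J)^{-1}$, extended by zero outside $J$, for some $\theta\ge0$ and some $J\ni s$.

\begin{lemma}\label{lem:max}
Let $A$ be admissible, $W\subseteq T$ and $\varepsilon>0$. The set of types $s$ that have a window $\omega$ with $\omega(W)>\varepsilon\,\omega(T)$ has prior probability at most $f(W)/\varepsilon$.
\end{lemma}
\begin{proof}
Let $\psi=\one_W-\varepsilon$. The polyhedron $\{h\ge0:Ah\ge\psi\}$ contains $A^{-1}\one_W$. Let $h$ minimize $\sum_th(t)$ over it, and let $H=\{t:h(t)>0\}$. Lowering $h(t)$ does not lower $(Ah)(t')$ for $t'\ne t$, so $Ah=\psi$ on $H$. Outside $H$ we have $Ah\le0$. Hence
\[
0\le fAh\le\sum_{t\in H}f(t)\psi(t)\le f(W)-\varepsilon f(H).
\]
For all $\theta$ and $J$ we have $(\theta I+A_J)h_J\ge\psi_J$, and so $h_J\ge(\theta I+A_J)^{-1}\psi_J$. Thus $s\in H$ whenever some window at $s$ has $\omega[\psi]>0$. \qed
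\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We split the proof into two lemmas. The first bounds the value of \eqref{P1} from below by a score. The second shows that the score recovers a constant fraction of the gain of every trade.

Given matrices $A_a$, the \emph{score} of trade $e$ at types $t\in T_i$ and $t'\in T_j$ is
\[
S_e(t,t')=\max_{c_e(t')\le p\le v_e(t)}\Big(\big(A_i(v_e-p)\big)(t)+\big(A_j(p-c_e)\big)(t')\Big)^+,
\]
and it is $0$ if there is no such $p$.

\begin{lemma}\label{lem:dual}
There are admissible matrices $A_a$ with $A_a\one\ge\one$ such that the value of \eqref{P1} is at least $\E_{\bm t}\big[\max_{X\in\cF}\sum_{e\in X}S_e(t_i,t_j)\big]$.
\end{lemma}
\begin{proof}
The program is feasible and bounded. By linear programming duality there are multipliers for which its value equals the maximum of \eqref{eq:lag} subject to the constraints other than BIC. Let
\[
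A_a=I+D_a+\operatorname{diag}\big((D_a\one)^-\big).
\]
This matrix is admissible and satisfies $A_a\one\ge\one$.

Consider a trade $e$, a profile, and a price $p\in[c_e(t_j),v_e(t_i)]$. Set $p^B_e=v_e(t_i)$ if $(D_i\one)(t_i)<0$, and $p^B_e=p$ otherwise. Set $p^S_e=c_e(t_j)$ if $(D_j\one)(t_j)<0$, and $p^S_e=p$ otherwise. These prices are allowed in \eqref{P1}, and with them the summand of \eqref{eq:lag} equals $(A_i(v_e-p))(t_i)+(A_j(p-c_e))(t_j)$. At each profile we may choose any feasible set, drop its trades of score zero, and use the best $p$ for each of the others. \qed
\end{proof}

We call a nonnegative matrix $K$ on the types of an agent \emph{substochastic} if $K\one\le\one$ and $fK\le f$.

\begin{lemma}\label{lem:kernel}
For matrices $A_a$ as in Lemma~\ref{lem:dual}, there are substochastic matrices $K_a$, one for each agent, such that for every trade $e$ and all $s\in T_i$ and $s'\in T_j$,
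\[
\sum_{t,t'}K_i(s,t)\,K_j(s',t')\,S_e(t,t')\ \ge\ 2^{-29}\big(v_e(s)-c_e(s')\big).
\]
\end{lemma}

We first derive the theorem from these lemmas.

\begin{proof}[of Theorem \ref{thm:main}]
The constraints of \eqref{P1} make $\Mgen$ BIC, ex-post IR and DWBB. Since $K_a$ is substochastic, both marginals of the measure $f_a(s)K_a(s,t)$ on $T_a\times T_a$ are at most $f_a$. We can therefore add mass to it and obtain a distribution whose marginals are both $f_a$. Draw $(s_a,t_a)$ from this distribution, independently for all agents. Both $\bm s$ and $\bm t$ follow the prior. Let $X^*(\bm s)$ be an efficient set of trades for $\bm s$. Given $\bm s$, the types $t_a$ are independent, and the law of $t_a$ is at least $K_a(s_a,\cdot)$. Scores are nonnegative, so by the two lemmas the GFT of $\Mgen$ is at least
\[
\E\sum_{e\in X^*(\bm s)}S_e(t_i,t_j)\ \ge\ 2^{-29}\,\E\sum_{e\in X^*(\bm s)}\big(v_e(s_i)-c_e(s_j)\big)\ =\ 2^{-29}\,\FB.
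\]
\qed
\end{proof}

It remains to prove Lemma~\ref{lem:kernel}. We construct the matrices $K_a$, prove two propositions about a single trade, and then combine them.

\subsection{The Matrices $K_a$}
Fix an agent and drop her index. A \emph{scale} is a number $\theta\in\{1,2,4,\dots\}$. For a scale $\theta$ define
\[
R_\theta=\theta(\theta I+A)^{-1},\qquad Q_\theta=\theta\,(R_\theta-R_{\theta/2})A^{-1},\qquad\text{where }R_{1/2}:=0.
\]
Row $s$ of $R_\theta$ is the law of the process with generator $-A$, started at $s$, at an exponential time of rate $\theta$. We need only the following algebraic facts. First,
\begin{equation}\label{eq:res}
R_\theta A=\theta(I-R_\theta),\qquad Q_\theta A=\theta(R_\theta-R_{\theta/2}).
\end{equation}
For $\theta\ge2$ a direct computation gives $Q_\theta=R_\theta R_{\theta/2}=2R_{\theta/2}-R_\theta$, and $Q_1=R_1A^{-1}$. The matrices $R_\theta$ and $A^{-1}$ are substochastic because $A\one\ge\one$ and $fA\ge f$. Hence $Q_\theta$ is substochastic as well. Moreover,
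\begin{equation}\label{eq:double}
R_1\one\le\tfrac12\one,\qquad R_\theta\le2R_{\theta/2}\quad(\theta\ge2),\qquad\lim_{\theta\to\infty}R_\theta=I.
\end{equation}
Finally, $R_\theta\one$ is nondecreasing in $\theta$, since $\theta(R_\theta-R_{\theta/2})\one=Q_\theta A\one\ge0$.

Let $r(s)$ be the smallest scale at which row $s$ of $R_\theta$ has mass at least $1/4$, and let $\omega_s$ be that row. By \eqref{eq:double} its mass is at most $1/2$. The rows $\omega_s$ may together put far more weight on some types than the prior does. The next proposition repairs this by removing a little mass from each row.

\begin{proposition}\label{prop:N}
There is a nonnegative matrix $N$ with $fN\le16f$ such that, for all $s\in T$ and $W\subseteq T$,
\[
\omega_s(W)-\tfrac1{16}\ \le\ N(s,W)\ \le\ \omega_s(W).
\]
\end{proposition}
\begin{proof}
Build a network with a source, a left copy and a right copy of $T$, and a sink. The arc from the source to left node $s$ has capacity $f(s)(\omega_s(T)-\frac1{16})$. The arc from left node $s$ to right node $t$ has capacity $f(s)\omega_s(t)$. The arc from right node $t$ to the sink has capacity $16f(t)$. If $W$ is the set of right nodes on the source side of a cut, then the capacity of the cut is at least
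\[
16f(W)+\sum_sf(s)\min\big\{\omega_s(T)-\tfrac1{16},\ \omega_s(T)-\omega_s(W)\big\}.
\]
The minimum is less than $\omega_s(T)-\frac1{16}$ only if $\omega_s(W)>\frac1{16}$, and then by at most $1$. Each $\omega_s$ is a window at $s$ of mass at most $1$. By Lemma~\ref{lem:max}, these types $s$ have probability at most $16f(W)$. So the arcs leaving the source form a minimum cut, and some flow saturates them. Let $f(s)N(s,t)$ be its flow from $s$ to $t$. Then $N(s,\cdot)\le\omega_s$, and their masses differ by $\frac1{16}$. \qed
\end{proof}

Let $\gamma=1/10$. The sum of $\theta^{-\gamma}$ over all scales is less than $15$, so the matrix
\[
K=\frac1{32}\Big(\frac N{16}+\sum_\theta\theta^{-\gamma}(R_\theta+Q_\theta)\Big)
\]
is substochastic. It does not depend on any trade.

\subsection{A Single Trade}
Fix a trade $e$ and types $s\in T_i$ and $s'\in T_j$ with $v_e(s)>c_e(s')$. We drop the index $e$, and write $A=A_i$ and $B=A_j$. Let $\rho_\theta$ and $\kappa_\theta$ be row $s$ of the buyer's $R_\theta$ and $Q_\theta$. Let $\rho'_\theta$, $\kappa'_\theta$ and $N'$ be row $s'$ of the seller's $R_\theta$, $Q_\theta$ and $N$. For measures $\mu$ on $T_i$ and $\nu$ on $T_j$, put $\langle\mu,\nu\rangle=\sum_{t,t'}\mu(t)\nu(t')S(t,t')$. Let
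\[
\sigma=\big\langle32K_i(s,\cdot),\,32K_j(s',\cdot)\big\rangle .
\]
Our goal is $\sigma\ge2^{-19}(v(s)-c(s'))$. Since $S\ge0$, for all scales $\theta$ and $\tau$ we have
\begin{equation}\label{eq:dom}
\langle\rho_\theta+\kappa_\theta,\ \rho'_\tau+\kappa'_\tau\rangle\le\sigma(\theta\tau)^\gamma,\qquad\langle\kappa_\theta,N'\rangle\le16\,\sigma\theta^\gamma.
\end{equation}

\smallbreak
\noindent\textbf{Price tests.}
For possibly signed measures $\mu$ and $\nu$ define
\[
U_\mu(p)=\mu[(v-p)^+],\quad F_\mu(p)=\mu\{v\ge p\},\quad V_\nu(p)=\nu[(p-c)^+],\quad G_\nu(p)=\nu\{c\le p\}.
\]
We abbreviate $U_\theta=U_{\rho_\theta}$, $F_\theta=F_{\rho_\theta}$, $V_\tau=V_{\rho'_\tau}$ and $G_\tau=G_{\rho'_\tau}$. Let $\xi_p=A(v-p)$ and $\eta_p=B(p-c)$. By the sign pattern of $A$, the function $A(v-p)^+$ is at most $\xi_p$ where $v\ge p$, and at most $0$ elsewhere. The same holds for the seller. So for nonnegative $\mu$ and $\nu$,
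\begin{equation}\label{eq:sign}
\sum_{t:\,v(t)\ge p}\mu(t)\xi_p(t)\ge U_{\mu A}(p),\qquad\sum_{t':\,c(t')\le p}\nu(t')\eta_p(t')\ge V_{\nu B}(p).
\end{equation}
Now $S(t,t')\ge\xi_p(t)+\eta_p(t')$ whenever $c(t')\le p\le v(t)$. Summing first over $t$ and then over $t'$ gives
\begin{align}
\mu[S(\cdot,t')]&\ge U_{\mu A}(p)+F_\mu(p)\,\eta_p(t')&&\text{for all }p\ge c(t'),\label{eq:one}\\
\langle\mu,\nu\rangle&\ge G_\nu(p)\,U_{\mu A}(p)+F_\mu(p)\,V_{\nu B}(p)&&\text{for all }p.\label{eq:fp}
\end{align}

\smallbreak
\noindent\textbf{Normalization.}
The functions $\bar U=\sup_\theta U_\theta$ and $\bar V=\sup_\tau V_\tau$ are nonnegative and $1$-Lipschitz. The first vanishes for large $p$ and the second for small $p$, so they agree at some price. By \eqref{eq:double} we have $\bar U(p)\ge(v(s)-p)^+$ and $\bar V(p)\ge(p-c(s'))^+$, so their common value is positive. Adding a constant to both $v$ and $c$ does not change $S$, and multiplying both by a positive constant multiplies $S$ by it. We may therefore assume that
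\[
\bar U(0)=\bar V(0)=1,\qquad\text{and hence}\qquad-1\le c(s')<v(s)\le1.
\]
It now suffices to show that $\sigma\ge2^{-18}$. Replacing $(v,c)$ by $(-c,-v)$ exchanges the two agents, so each statement below also holds with their roles reversed.

Define the buyer's \emph{drop} at scale $\theta$ as $\Delta_\theta(p)=U_\theta(p)-U_{\theta/2}(p)$, where $U_{1/2}=0$. Define the seller's drop $\Delta'_\tau(p)=V_\tau(p)-V_{\tau/2}(p)$ in the same way. By \eqref{eq:res}, for $p\ge0$,
\begin{equation}\label{eq:buyer}
U_{\kappa_\theta A}(p)=\theta\Delta_\theta(p),\qquad U_{\rho_\theta A}(p)\ge-\theta,\qquad U_{(\rho_\theta+\kappa_\theta)A}(p)\ge-\theta U_{\theta/2}(p)\ge-\theta.
\end{equation}
For $p\ge8$ we have $p-c(s')\ge p-1$ and $V_\tau(p)\le1+pG_\tau(p)$. So \eqref{eq:res} also gives
\begin{equation}\label{eq:seller}
V_{\rho'_\tau B}(p)=\tau\big(p-c(s')-V_\tau(p)\big)\ge\frac{\tau p}4\qquad\text{if }p\ge8\text{ and }G_\tau(p)\le\tfrac12.
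\end{equation}

The first proposition handles the case in which both sides trade with substantial probability at the price $0$.

\begin{proposition}\label{prop:light}
Let $\theta$ and $\tau$ be scales, and let $d=\theta^{-\gamma}/16$ and $d'=\tau^{-\gamma}/16$. Suppose that $\Delta_\theta(0)\ge d$, $F_\theta(0)\ge d/16$, $\Delta'_\tau(0)\ge d'$ and $G_\tau(0)\ge d'/16$. Then $\sigma\ge2^{-18}$.
\end{proposition}
\begin{proof}
By symmetry assume that $\theta\ge\tau$, so that $d'\ge d$. Let $\mu=\kappa_\theta+\frac d2\rho_\theta$ and $\nu=\kappa'_\tau+\frac{d'}2\rho'_\tau$. By \eqref{eq:buyer} and its counterpart for the seller, $U_{\mu A}(0)\ge\theta d/2$ and $V_{\nu B}(0)\ge0$. Also $G_\nu(0)\ge d'^2/32$. By \eqref{eq:dom} and \eqref{eq:fp},
\[
\sigma\theta^{2\gamma}\ge\langle\mu,\nu\rangle\ge\frac{\theta d^3}{64}=2^{-18}\,\theta^{1-3\gamma}.
\]
Since $1-5\gamma\ge0$, the claim follows. \qed
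\end{proof}

The second proposition handles the case in which the buyer's drop persists at a high price.

\begin{proposition}\label{prop:heavy}
Let $\theta$ be a scale and let $d=\theta^{-\gamma}/32$. If $\Delta_\theta(8)\ge d$, then $\sigma\ge2^{-15}$.
\end{proposition}
\begin{proof}
We may assume that $\sigma\le1$. Let $r=r(s')$ be the seller's scale from Proposition~\ref{prop:N}, and set
\[
\tau=\max\{r,\,2^{40}\theta^2\},\qquad\varepsilon=2\tau^{-1/2},\qquad\mu=\rho_\theta+\kappa_\theta,\qquad\nu=\rho'_\tau .
\]
The mass of $\nu$ is between $1/4$ and $1$. Write $F=F_\mu$ and
\[
\Gamma(p)=U_\mu(8)-U_\mu(\max\{p,8\})=\int_8^{\max\{p,8\}}F(x)\,dx .
\]
We record three estimates. Since $\theta\le\tau^{1/2}$ and $\sigma\le1$, \eqref{eq:dom} gives
\begin{equation}\label{eq:small}
\theta+\langle\mu,\nu\rangle\le\tau\varepsilon .
\end{equation}
Since $U_{\theta/2}$ is nonincreasing and $\rho_\theta\le\mu$,
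\begin{equation}\label{eq:transfer}
\Delta_\theta(p)\ge\Delta_\theta(8)-\big(U_\theta(8)-U_\theta(p)\big)\ge d-\Gamma(p)\qquad\text{for }p\ge8.
\end{equation}
Finally, $d\ge\tau^{-1/20}/32$, and $128(44+4\ln\tau)\le\tau^{9/20}$ for all $\tau\ge2^{40}$. Hence
\begin{equation}\label{eq:num}
(44+4\ln\tau)\,\varepsilon\le d/2 .
\end{equation}

\smallbreak
\noindent\emph{Step 1: a price that the seller accepts.}
Let $q$ be the smallest price $p\ge8$ with $G_\nu(p)\ge1/8$. We claim that
\begin{equation}\label{eq:q}
\Gamma(q)\le8\varepsilon .
\end{equation}
This is trivial if $q=8$, so assume that $q>8$. Then $G_\nu(8)<1/8$ and $\nu\{c<q\}<1/8$, so $\nu\{c\ge q\}\ge1/8$. Define
\[
\psi(x)=\sum_{t:\,v(t)\ge8}\mu(t)\,(v(t)-x)^+-U_\mu(8)=F(8)\,(8-x)^+-\Gamma(x).
\]
For a seller type $t'$ let $p=p(t')=\max\{c(t'),8\}$. Keeping only the terms with $v(t)\ge p$, and dropping their positive parts, shows that $\psi(x)\ge F(p)(p-x)-\Gamma(p)$ for all $x$. Equality holds at $x=c(t')$. By the sign pattern of $B$, and since $B\one\ge0$,
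\[
\big(B\,\psi(c)\big)(t')\le F(p)\,\eta_p(t')-\Gamma(p)\,(B\one)(t')\le F(p)\,\eta_p(t').
\]
We apply \eqref{eq:one} to each $t'$ at the price $p(t')$ and sum with weights $\nu$. Using \eqref{eq:buyer} and \eqref{eq:res}, and $c(s')\le8$, we get
\[
\theta+\langle\mu,\nu\rangle\ \ge\ \nu[B\,\psi(c)]\ =\ \tau\big(\psi(c(s'))-\nu[\psi(c)]\big)\ =\ F(8)\,V_{\nu B}(8)+\tau\,\nu[\Gamma(c)].
\]
The first term on the right is nonnegative by \eqref{eq:seller}. The second is at least $\tau\,\Gamma(q)/8$. Now \eqref{eq:small} gives \eqref{eq:q}. By \eqref{eq:transfer} and \eqref{eq:num} it follows that $\Delta_\theta(q)\ge d/2$.

\smallbreak
\noindent\emph{Step 2: the case $\tau=2^{40}\theta^2$.}
Let $\tau_1\le\tau$ be the smallest scale with $G_{\tau_1}(q)\ge1/8$. By \eqref{eq:double} we have $G_{\tau_1}(q)\le1/2$, so \eqref{eq:seller} applies to $\tau_1$ and $q$. By \eqref{eq:dom}, \eqref{eq:fp} and \eqref{eq:buyer},
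\[
16\,\sigma\theta^{3\gamma}=\sigma(\theta\tau)^\gamma\ge\langle\kappa_\theta,\rho'_{\tau_1}\rangle\ge\frac18\cdot\frac{\theta d}2=2^{-9}\,\theta^{1-\gamma}.
\]
Thus $\sigma\ge2^{-13}$.

\smallbreak
\noindent\emph{Step 3: the case $\tau=r$.}
Here $\nu=\omega_{s'}$ has mass at most $1/2$, so \eqref{eq:seller} applies to every price $p\ge8$. Combining it with \eqref{eq:fp}, \eqref{eq:buyer} and \eqref{eq:small} gives the tail bound
\begin{equation}\label{eq:tail}
p\,F(p)\le4\varepsilon\qquad\text{for all }p\ge8.
\end{equation}
We want to pass from $\nu$ to $N'$, which lacks an unknown part of $\nu$. For this we need a bound that holds for many individual seller types.

Let $J=\{t':c(t')\le q\}$, so that $\nu(J)\ge1/8$. Sum \eqref{eq:one} at the price $q$, with weights $\nu$, over the types $t'\in J$ with $\eta_q(t')>0$. By \eqref{eq:buyer} and \eqref{eq:small}, we obtain $F(q)\sum_J\nu\,\eta_q^+\le\tau\varepsilon$. By \eqref{eq:sign} and \eqref{eq:seller} we have $\sum_J\nu\,\eta_q\ge0$, and therefore also $F(q)\sum_J\nu\,\eta_q^-\le\tau\varepsilon$. By Markov's inequality the set
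\[
J'=\{t'\in J:\ F(q)\,\eta_q^-(t')\le32\,\tau\varepsilon\}
\]
has $\nu(J')\ge3/32$. Proposition~\ref{prop:N} then gives $N'(J')\ge1/32$.

We now raise the price so that the negative part of $\eta$ becomes harmless. We have $F(q)>0$ because $\Delta_\theta(q)>0$. Let $q'=4\varepsilon\tau/F(q)$. By \eqref{eq:tail}, we have $q'\ge q$ and $F(q')\le F(q)/\tau$, and
\[
\Gamma(q')-\Gamma(q)\le\int_0^{q'}\min\Big\{F(q),\frac{4\varepsilon}x\Big\}\,dx=4\varepsilon(1+\ln\tau).
\]
So $\Gamma(q')\le(12+4\ln\tau)\varepsilon$. Also $\eta_{q'}\ge\eta_q$, since $B\one\ge0$. For $t'\in J'$ we apply \eqref{eq:one} to $\kappa_\theta$ at the price $q'$. With \eqref{eq:buyer}, \eqref{eq:transfer} and \eqref{eq:num} this yields
\[
\kappa_\theta[S(\cdot,t')]\ \ge\ \theta\Delta_\theta(q')-F(q')\,\eta_q^-(t')\ \ge\ \theta\big(d-\Gamma(q')\big)-32\varepsilon\ \ge\ \frac{\theta d}2 .
\]
By \eqref{eq:dom} we conclude that $16\sigma\theta^\gamma\ge\langle\kappa_\theta,N'\rangle\ge\theta d/64=2^{-11}\theta^{1-\gamma}$. Thus $\sigma\ge2^{-15}$. \qed
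\end{proof}

\begin{proof}[of Lemma \ref{lem:kernel}]
If $v_e(s)\le c_e(s')$ there is nothing to prove. Otherwise we normalize as above. The drops $\Delta_{\theta'}(0)$ for $\theta'\le\theta$ sum to $U_\theta(0)$, whose supremum is $1$. Since $\sum_\theta\theta^{-\gamma}<15$, some scale $\theta$ has $\Delta_\theta(0)\ge d:=\theta^{-\gamma}/16$. In the same way, some scale $\tau$ has $\Delta'_\tau(0)\ge d':=\tau^{-\gamma}/16$.

If $F_\theta(0)<d/16$, then
\[
\Delta_\theta(8)\ge\Delta_\theta(0)-\big(U_\theta(0)-U_\theta(8)\big)\ge d-8F_\theta(0)\ge d/2,
\]
and Proposition~\ref{prop:heavy} applies. If $G_\tau(0)<d'/16$, it applies with the roles reversed. In the remaining case Proposition~\ref{prop:light} applies. So in all cases $\sigma\ge2^{-18}\ge2^{-19}(v(s)-c(s'))$. Dividing by $32^2$ gives the lemma. \qed
\end{proof}

\section{Proof of Theorem \ref{thm:dsbb}}
We first bound the value of \eqref{P2}, and then analyze the rounding.

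\begin{lemma}\label{lem:P2}
Suppose that every feasible set of trades is independent in each agent's matroid and contains at most one trade of each $E_{ij}$. Then the value of \eqref{P2} is at least $\FB/4$.
\end{lemma}

Before proving the lemma, we derive the theorem from it.

\begin{proof}[of Theorem \ref{thm:dsbb}]
Fix $t_i$ and $t_j$, and condition on $e\in E_{ij}$ being proposed. The other proposals for its item come from pairs $(i',j)$ with $i'\ne i$. By the seller's constraint in \eqref{P2}, their expected number is at most $1$. By Jensen's inequality, the item marks $e$ with probability at least $1/2$.

The other proposals of buyer $i$ come from pairs $(i,j')$ with $j'\ne j$. If she is unit-demand, the same argument shows that she marks $e$ with probability at least $1/2$. If the sellers are unit-supply, then given $t_i$ her proposals are independent and have marginals $\bar{\bm x}_i(t_i)$, which lie in her matroid polytope. She then marks $e$ with probability at least $1-1/\mathrm e\ge1/2$.

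The two marks depend on disjoint sets of types and coins, so $g_e(t_i,t_j)\ge1/4$ and the mechanism is well defined. The twice-marked trades form a feasible set. Given the reports $t_i$ and $t_j$, and with the other agents truthful, trade $e$ is executed with probability exactly $x_e(t_i,t_j)/4$. Hence the expected utility of every type from every report, and also the GFT, are exactly one quarter of their values in \eqref{P2}. So the mechanism is BIC, and by Lemma~\ref{lem:P2} it is $16$-approximate. Each trade has one price, which lies between the reported cost and value. This gives DSBB and ex-post IR.

For unit-demand buyers, \eqref{P2} needs only one rank constraint for each buyer type, and one for each item and type of its seller. It then has polynomial size. Each $g_e$ is a product of two terms $\E[1/(1+Y)]$, where $Y$ is a sum of independent indicators with known means. These are computed exactly by dynamic programming. \qed
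\end{proof}

The proof of Lemma~\ref{lem:P2} rests on the following statement about two agents. It does not assume any sign for $A\one$ or $B\one$, and this is what allows a single price.

\begin{proposition}\label{prop:two}
Let $A$ and $B$ be admissible matrices on $T_i$ and $T_j$. For $e\in E_{ij}$, let $v_e$ and $c_e$ be arbitrary real functions on $T_i$ and $T_j$. Suppose that $\Pi:T_i\times T_j\to\mathbb R_{\ge0}$ satisfies
\[
\Pi(t,t')\ge\big(A(v_e-p)\big)(t)+\big(B(p-c_e)\big)(t')\qquad\text{whenever }c_e(t')\le p\le v_e(t).
\]
Then $\E\big[\max_e(v_e(t_i)-c_e(t_j))^+\big]\le4\,\E[\Pi(t_i,t_j)]$.
\end{proposition}
\begin{proof}
Let $\varphi\ge0$ be a function on the types of one agent. Let $\varphi^\sharp(s)$ be the largest $\lambda$ such that some window at $s$ has at least half of its mass on $\{\varphi\ge\lambda\}$. Apply Lemma~\ref{lem:max} to $W=\{\varphi\ge\lambda\}$ and let $\varepsilon$ increase to $1/2$. This gives $f\{\varphi^\sharp\ge\lambda\}\le2f\{\varphi\ge\lambda\}$. Integrating over $\lambda$ gives $\E[\varphi^\sharp]\le2\E[\varphi]$. Now define
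\[
\Phi(s,t')=\sum_tA^{-1}(s,t)\,\Pi(t,t'),\qquad\Psi(t,s')=\sum_{t'}B^{-1}(s',t')\,\Pi(t,t').
\]
Both have expectation at most $\E[\Pi]$. Form $\Phi^\sharp$ in the seller's coordinate and $\Psi^\sharp$ in the buyer's coordinate. Then $\E[\Phi^\sharp+\Psi^\sharp]\le4\E[\Pi]$, so it suffices to prove that for all $e$, $s$ and $s'$,
\begin{equation}\label{eq:sharp}
\Phi^\sharp(s,s')+\Psi^\sharp(s,s')\ge v_e(s)-c_e(s').
\end{equation}

Take a price $p$ with $c_e(s')<p<v_e(s)$. Let $J=\{t:v_e(t)\ge p\}$ and $J'=\{t':c_e(t')\le p\}$. Let $\mu$ be row $s$ of $A_J^{-1}$, and let $\nu$ be row $s'$ of $B_{J'}^{-1}$. Both are windows. Put $\xi=A(v_e-p)$ and $\eta=B(p-c_e)$. The function $v_e-p$ is negative outside $J$, so on $J$ we have $\xi\ge A_J(v_e-p)_J$. Hence $\mu[\xi]\ge v_e(s)-p$. In the same way $\nu[\eta]\ge p-c_e(s')$.

Let $b$ be a median of $\xi$ under $\mu$, and let $b'$ be a median of $\eta$ under $\nu$. Suppose that $b'\ge b$. At least half of the mass of $\nu$ lies on types $t'\in J'$ with $\eta(t')\ge b$. Since $\mu\le A^{-1}(s,\cdot)$, each such type has
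\[
\Phi(s,t')\ge\mu[(\xi+b)^+]=\mu[\xi]+\mu[\max\{b,-\xi\}].
\]
The last term is nonnegative. This is clear if $b\ge0$. If $b<0$, then $\max\{b,-\xi\}$ is at least $-b$ on at least half of the mass, and at least $b$ on the rest. It follows that $\Phi^\sharp(s,s')\ge v_e(s)-p$. If instead $b\ge b'$, the symmetric argument gives $\Psi^\sharp(s,s')\ge p-c_e(s')$.

So one of these two inequalities holds for every $p$ strictly between $c_e(s')$ and $v_e(s)$. If \eqref{eq:sharp} failed, some such $p$ would violate both. \qed
\end{proof}

\begin{proof}[of Lemma \ref{lem:P2}]
We dualize the BIC constraints as in Appendix~\ref{app:tools}, and let $A_a=I+D_a$, which is admissible. We attach a multiplier $f_a(t)\,y_{a,Z}(t)\ge0$ to each rank constraint, and write $y_{a,e}=\sum_{Z\ni e}y_{a,Z}$. By duality and \eqref{eq:lag} with $p^B_e=p^S_e$, the multipliers can be chosen so that the value of \eqref{P2} equals
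\begin{equation}\label{eq:dual2}
\sum_{a,Z}\rk_a(Z)\,\E[y_{a,Z}]+\sum_{i,j}\E[\Pi_{ij}(t_i,t_j)].
\end{equation}
Here $\Pi_{ij}(t,t')$ is the maximum of $0$ and of all the numbers
\[
\big(A_i(v_e-p)-y_{i,e}\big)(t)+\big(A_j(p-c_e)-y_{j,e}\big)(t'),\qquad e\in E_{ij},\quad c_e(t')\le p\le v_e(t).
\]
Let $h_{a,Z}=A_a^{-1}y_{a,Z}$ and $h_{a,e}=\sum_{Z\ni e}h_{a,Z}$. Then $h_{a,Z}\ge0$ and $\E[h_{a,Z}]\le\E[y_{a,Z}]$. Define
\[
\tilde v_e=v_e-h_{i,e}\le v_e,\qquad\tilde c_e=c_e+h_{j,e}\ge c_e.
\]
The numbers above equal $(A_i(\tilde v_e-p))(t)+(A_j(p-\tilde c_e))(t')$, and every $p\in[\tilde c_e(t'),\tilde v_e(t)]$ is an allowed price. So Proposition~\ref{prop:two} applies to $\Pi_{ij}$ with the functions $\tilde v_e$ and $\tilde c_e$.

For every feasible $X$ we have $\sum_{e\in X\cap E_a}h_{a,e}\le\sum_Z\rk_a(Z)h_{a,Z}$. Moreover, $X$ contains at most one trade of each pair. Therefore
\[
\FB\le\sum_{a,Z}\rk_a(Z)\,\E[h_{a,Z}]+\sum_{i,j}\E\Big[\max_{e\in E_{ij}}(\tilde v_e-\tilde c_e)^+\Big],
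\]
and this is at most four times \eqref{eq:dual2}. \qed
\end{proof}

\section{Proof of Corollary \ref{cor:sbb} and Theorem \ref{thm:lower}}
\begin{proof}[of Corollary \ref{cor:sbb}]
Suppose that $n+m\ge3$. Exclude a uniformly random agent, run $\Mgen$ on the market without her trades, and give her the leftover money. Her report has no effect, and the amount she receives is nonnegative. So the mechanism is BIC, ex-post IR and SBB. Each trade survives the exclusion with probability $1-2/(n+m)\ge1/3$, and $\cF$ is downward closed. The expected first best of the remaining market is therefore at least $\FB/3$, and Theorem~\ref{thm:main} gives the bound.

With one buyer and one seller, regard each nonempty $X\in\cF$ as a single trade, of which at most one can be executed. Give both agents the matroid of rank one. A solution of \eqref{P2} is then itself a BIC, ex-post IR and SBB mechanism, and by Lemma~\ref{lem:P2} an optimal solution is $4$-approximate. \qed
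\end{proof}

\begin{proof}[of Theorem \ref{thm:lower}]
Every agent has a type $t\in\{0,\dots,L\}$, with $\Pr[t\ge\ell]=2^{-\ell}$ for $0\le\ell\le L$. A buyer of type $t$ has value $t$, and a seller of type $t$ has cost $L-t$. Any buyer may trade with any seller, and at most one trade is feasible. On each side, some agent has type $L$ with probability at least $1-1/\mathrm e$. So $\FB\ge(1-1/\mathrm e)^2L\ge L/3$.

Consider a BIC, ex-post IR and DSBB mechanism. Let $u_a(\ell)$ be the expected utility of agent $a$ with type $\ell$, and let $x_a(\ell)$ be her probability of trading. By DSBB and ex-post IR, an executed trade has a single price between its cost and its value. This price lies in $[0,L]$, and agents who do not trade receive nothing. Hence $u_a(0)\le0$. Type $\ell-1$ can report $\ell$, so BIC gives $u_a(\ell)-u_a(\ell-1)\le x_a(\ell)$. Since $\Pr[t\ge\ell]\le2\Pr[t=\ell]$,
\[
\E[u_a(t_a)]\le\sum_{\ell=1}^L\Pr[t_a\ge\ell]\,x_a(\ell)\le2\,\E[x_a(t_a)].
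\]
At most two agents trade, so the expected utilities sum to at most $4$. Under DSBB this sum equals the GFT, which is therefore at most $4\le(12/L)\cdot\FB$. \qed
\end{proof}

\end{document}
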